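\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\Li}{\mathrm{Li}_2}
\begin{document}

\begin{titlepage}
\begin{center}\LARGE $R_b$ and $R_c$ with a Heavy Top at Three Loops\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
The top-mass dependence of $R_b$ and $R_c$ is governed largely by the
non-universal $Zb\bar b$ coupling, which the standard predictions contain
through two loops. In the heavy-top limit, I give all three-loop terms of this
coupling that are leading in the number of colours. The
$O(N_cG_F^2m_t^4\alpha_s)$ and $O(N_c^2G_F^3m_t^6)$ terms are calculated in
closed form, the second as one case of an all-orders formula. The
$O(G_Fm_t^2\alpha_s^2)$ term is deduced, with full colour, from the $Z$ penguin
of Hermann, Misiak, and Steinhauser. At that order the correction to
$3R_b+2R_c$ is obtained completely, including singlet diagrams.
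\end{abstract}
\end{titlepage}

\section{Introduction.}

In 1995, Smith \cite{SMI} used the one-loop $Zb\bar b$ vertex to argue that
$m_t=130$ GeV and $\alpha_s(M_Z)=0.106$ would remove the anomalies then seen in
$R_b$ and $R_c$. The top mass is now known to be near 173 GeV, and the anomalies
have gone. The measurements $R_b=0.21629(66)$ and $R_c=0.1721(30)$ \cite{LEP}
agree with the predictions $0.21585$ and $0.17222$ \cite{DUB}. The problem today
is precision: FCC-ee could measure both ratios to about $4\times10^{-7}$
\cite{GRE}.

\medskip
Dubovyk, Freitas, Gluza, Riemann, and Usovitsch \cite{DUB} give the complete
two-loop predictions, with higher-order propagator and final-state corrections.
Further three-loop terms are known for gauge-boson propagators \cite{CF,PRV} and
for muon decay \cite{DUB2}. None of these supplies a three-loop top-quark
correction to the $Zb\bar b$ vertex itself.

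\medskip
My aim is to find that correction for a heavy top. Let $M$ be the top pole mass,
take $|V_{tb}|=1$, and write
\[
g_L^b=-\frac{1+\tau}{2}+\frac{s_w^2}{3},\qquad
x=\frac{G_FM^2}{8\sqrt2\pi^2},\qquad a=\frac{\alpha_s^{(5)}(M)}{\pi}.
\]
With $N_c=3$ and $C_F=4/3$, the result is
\begin{equation}\label{main}
\boxed{\begin{aligned}
\tau=-2x\Big\{&1-\frac{\pi^2}{3}a+\tau^{(2)}x\\
&-10.275\,a^2+N_cC_F\Big(\frac74-2\zeta_2+3\zeta_3\Big)xa-N_c^2x^2+\dots\Big\}.
\end{aligned}}
\end{equation}

The first line is known \cite{ABR,QCD,BAR}, and $\tau^{(2)}$ is a function of
$M_H/M$. The second line is the three-loop correction. The three-loop terms of
$\tau$ that I have not calculated are those of order $x^2a$ with no closed quark
loop and those of order $x^3$ with fewer than two. Each is suppressed by at least
one power of $1/N_c$ relative to the term shown.

\medskip
To my knowledge the $xa$ and $x^2$ terms in the braces are new, as is the
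all-orders formula (\ref{all}). The $a^2$ term rests on three-loop integrals of
Hermann, Misiak, and Steinhauser \cite{HMS}, and my part in it is the transfer to
$Z$ decay. Ref.~\cite{QW} discusses $O(\alpha\alpha_s^2)$ corrections to the
quark effective mixing angle. I have not compared with that work, which may
overlap with the $a^2$ term.

\section{$R_b$ at Three Loops.}

Barbieri, Beccaria, Ciafaloni, Curci, and Vicer\'e \cite{BAR} showed that the
heavy-top limit of $\tau$ can be calculated with the electroweak gauge couplings
switched off. The $Z$ is then an external source of zero momentum, and the
charged Goldstone boson $\phi$ is massless.

\medskip
Their Ward identity gives $\sqrt2G_F=1/(Z_\phi v_0^2)$, where $Z_\phi$ is the
slope of the inverse $\phi$ propagator at zero momentum. With the bare mass
$m_0=y_tv_0/\sqrt2$, this means
\begin{equation}\label{yuk}
\frac{y_t^2}{16\pi^2Z_\phi}=2x\,\frac{m_0^2}{M^2}.
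\end{equation}

\subsection{Reduction to One Integral.}

At order $x^{n+1}$, keep the diagrams with the largest number of closed quark
loops, which is $n$, and allow at most one gluon. Shrinking the quark loops to
points and erasing the gluon leaves the one-loop graph $b\to t\phi\to b$. The
quark loops are therefore self-energy insertions on the $\phi$ line, apart from
tadpoles, which are absorbed in $v_0$. A single gluon cannot join two different
quark lines, because the colour trace vanishes. The Higgs mass does not enter.

\medskip
A constant source for an unbroken charge only shifts momenta, so it gives no
vertex correction. Electric charge is unbroken, and so are the particle numbers
$N_1=n_t+n_{b_L}$ and $N_2=n_t+n_{\phi^+}$. On the fields in these diagrams,
\[
T_3+\tfrac12(N_1-N_2)=\tfrac12\,n_{t_L}.
\]
Thus $-\tau$ is the coupling induced on $b_L$ by a constant source $\eta_\mu$
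that couples with unit strength to $t_L$ alone.

\medskip
Use Euclidean momenta, $M=1$, and $\int_r=\int d^4r/\pi^2$. Put
\[
g=2N_cx,\qquad\lambda=\tfrac14C_Fa,\qquad z=k^2,\qquad y=r^2,\qquad p=r-k,
\]
and define the functions
\[
E=1+z,\quad D=\frac1E,\quad \ell=\ln E,\quad c=\frac{\ell}{z},\quad
h=\frac{E\ell-z}{z^2},\quad f=Eh-\frac12 .
\]
They satisfy $dc/dz=-Dh$ and $Ec=1+zh$. A subscript $r$ means that the argument
is $y$ instead of $z$.

\medskip
The top propagator is $G(r)=(1+i\slashed r+i\slashed\eta P_L)^{-1}$. To first
order in $\eta$,
\begin{equation}\label{G}
GP_L=D_r(1-i\slashed r)(1-iD_r\slashed\eta)P_L,\qquad
P_RG=P_R(1-iD_r\slashed\eta)(1-i\slashed r)D_r .
\end{equation}
Between two Yukawa vertices it reduces to $P_RGP_L=-i\slashed VP_L$, where
$V=D_r\,r+D_r^2\,\eta$.

\medskip
Two objects are needed. The first is the open quark line, on which a $b_L$ of
zero momentum absorbs and re-emits a $\phi$ of momentum $k$. Write it as
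$-i(A\slashed k+B\slashed\eta)$, omitting an $O(\eta)$ term whose angular average
is zero. The second is the inverse $\phi$ propagator divided by $Z_\phi$, which I
write as $z(1-gF)+2g\,\eta\cdot k\,H$, with $F(0)=0$. The four functions
$A,B,F,H$ of $z$ include the factor $m_0^2$ of (\ref{yuk}).

\medskip
Close the $\phi$ line, expand to first order in $\eta$, and average
$\slashed k\,\eta\cdot k\to z\slashed\eta/4$. As a power series in $g$,
\begin{equation}\label{master}
\tau=-2x\int_0^\infty dz\left[\frac{B}{1-gF}-\frac{g\,AH}{2(1-gF)^2}\right].
\end{equation}
I write $A=A_0+\lambda A_1$, and likewise for $B$, $F$, and $H$.

\subsection{Yukawa Terms to All Orders.}

Without gluons, $A_0=D$ and $B_0=D^2$. The quark loop is
$-2g\int_rV\cdot p/p^2$. For any function $X(y)$, angular averaging gives
\begin{equation}\label{ang}
\begin{aligned}
\int_r\frac{X}{p^2}&=\frac1z\int_0^z yX\,dy+\int_z^\infty X\,dy,\\
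\int_r\frac{X\,r_\mu}{p^2}&=\frac{k_\mu}{2}
\left[\frac1{z^2}\int_0^z y^2X\,dy+\int_z^\infty X\,dy\right].
\end{aligned}
\end{equation}
The $\eta$ term of the loop gives $H_0=h$. The other term, with its value and
slope at $z=0$ subtracted, gives
\[
F_0=\frac1{z^2}\int_0^z\frac{(z-y)^2}{1+y}\,dy=f .
\]

Let $\langle X\rangle=\int_0^\infty D^2X\,dz$. Since $Dh=D^2(f+\frac12)$,
equation (\ref{master}) becomes
\begin{equation}\label{all}
\tau=-2x\left\{1+\sum_{n\ge1}(2N_cx)^n
\left[\Big(1-\frac n2\Big)\langle f^n\rangle
-\frac n4\langle f^{n-1}\rangle\right]\right\}.
\end{equation}
From $Dh=-dc/dz$ one has $\langle f\rangle=\frac12$. The $n=1$ bracket therefore
vanishes, in agreement with the absence of $N_c$ from $\tau^{(2)}$ \cite{BAR}.
The $n=2$ bracket is $-\frac14$. This gives the term $-N_c^2x^2$ in (\ref{main}).

\subsection{One Gluon on the Open Line.}

Use Feynman gauge in four dimensions, with the regulated gluon propagator
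$1/q^2-1/(q^2+\Lambda^2)$, and put $L=\ln\Lambda^2$. Define
\[
c_n=\int_0^1\frac{w^n\,dw}{1+wz},\qquad j_0=L-zh,\qquad
2j_1=L+\tfrac12+(1-z)h .
\]
Then $c_1=c-h=D(1-h)$ and $zc_2=\frac12-c_1$.

\medskip
{\it Top self-energy.} One Feynman parameter gives
\begin{align*}
\Sigma(k)=\lambda\int_r\frac{\gamma_\alpha G(r)\gamma_\alpha}{p^2}
=\lambda\Big\{&4j_0+2ij_1\slashed k+2ic\,\slashed\eta P_R-4c_1\,\eta\cdot k\\
&-2i\big[c_2\,\slashed k\slashed\eta\slashed k-(j_0-j_1)\slashed\eta\big]P_L\Big\}.
\end{align*}
The pole condition at $\eta=0$ fixes $m_0=1-\lambda(3L+\frac32)$. By (\ref{G}),
the insertion $-P_RG(\Sigma+m_0-1)GP_L$ changes $V(k)$ by
\begin{equation}\label{dV}
\frac{\delta V}{\lambda}=k\Big[h+4Dc-D\big(L+\tfrac12\big)\Big]
+\eta\,D^2(2-L-4\ell)+D^2f\Big[\eta-\frac{4k\,(\eta\cdot k)}{z}\Big].
\end{equation}
The last term has zero angular average.

\medskip
{\it Vertices.} A gluon across one Yukawa vertex adds
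$i\lambda P_RG(k)\mathcal MP_L$ to the open line, where
\begin{align*}
\mathcal MP_L&=\int_r\frac{\gamma_\alpha G(r)P_L\,\slashed p\,\gamma_\alpha}{p^4},\\
\mathcal M&=2c_1(\slashed k-\slashed\eta)-4i(L-\ell)+4iDh\,\eta\cdot k
-2u\,\slashed k\slashed\eta\slashed k ,
\end{align*}
and $u=\int_0^1w^2(1+wz)^{-2}dw=D(1-2h)/z$. The other vertex contributes equally.

\medskip
{\it Box.} A gluon joining the two $b$ legs needs an infrared mass $\mu$. It adds
\[
-2\lambda\int_r\frac{\slashed p\,\slashed V(r)\,\slashed p}{p^4(p^2+\mu^2)}
\]
to $\slashed V(k)$. This contributes $J_1+2c_1-\frac32zu$ to $A_1$ and $J_2$ to
$B_1$. Here $J_n=\int_rD_r^n/[p^2(p^2+\mu^2)]$, so that
\[
J_1=D(1+\ell-c-\ln\mu^2),\qquad J_2=D^2(2\ell-1-\ln\mu^2).
\]
Normalizing the $b$ field multiplies the open line by $1-\lambda(L-\ln\mu^2)$.

\medskip
The contributions are:
\begin{center}
\begin{tabular}{l|c|c}
 & $A_1/D$ & $B_1/D^2$\\ \hline
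top self-energy & $-L-\frac32+h+\ell+5c$ & $-L+2-4\ell$\\
two vertices & $8L-8\ell-4c+4h$ & $8L+8-10\ell-6c$\\
box and $b$ field & $-L+\frac32+h+\ell-c$ & $-L-1+2\ell$\\
factor $m_0^2$ & $-6L-3$ & $-6L-3$
\end{tabular}
\end{center}
Both regulators cancel, leaving
\begin{equation}\label{AB}
A_1=3D(2h-1-2\ell),\qquad B_1=6D^2(1-2\ell-c).
\end{equation}

\subsection{One Gluon in the Quark Loop.}

The function $H_1$ has four parts.

\medskip
{\it Top self-energy.} Insert (\ref{dV}) in the quark loop. Its second term gives
$(2-L)h-2Ec^2$. Its third term gives
\[
\int_0^z D_r^2f_r\,\frac{y^2}{2z^2}\,dy
+\int_z^\infty D_r^2f_r\Big(\frac32-\frac zy\Big)dy=\frac32h .
\]

{\it Bottom self-energy.} The $b$ propagator is multiplied by
$1-\lambda(L+\frac32-\ln p^2)$. Also
\begin{equation}\label{log}
-\int_r\frac{D_r^2\,p_\mu\ln p^2}{p^2}
=k_\mu\int_0^1\frac{(1-w)\,dw}{1+wz}\ln\frac{(1-w)(1+wz)}{w}=k_\mu(Ec^2-h).
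\end{equation}
The contribution is therefore $Ec^2-(L+\frac52)h$.

\medskip
{\it Factor $m_0^2$.} This gives $-(6L+3)h$.

\medskip
{\it Gluon exchange.} Let $r,r'$ be the top momenta, $p'=r'-k$, and $q=r-r'$.
Take the trace using (\ref{G}), and project by setting $\eta=k$. No $\epsilon$
tensor survives, since $\eta$ and $k$ are the only external vectors. The result is
\begin{gather*}
H_{\rm ex}=-\frac4z\int_r\int_{r'}\frac{D_r^2D_{r'}\,N}{p^2p'^2q^2},\\
N=2(r'\cdot p')(k\cdot p)-(k\cdot r)(p\cdot p')
+(k\cdot p')(r\cdot p)-(k\cdot p)(r\cdot p').
\end{gather*}
Using $2k\cdot p=E_r-p^2-E$ and its primed counterpart, $N$ is the sum of the six
terms on the left below.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c}
term of $N$ & double integral\\ \hline
$(k\cdot p)E_{r'}$ & $z\,[Ec^2-(L+2)h]$\\
$q^2(k\cdot p+z/2)$ & $z\,(L-zh)(c/2-h)$\\
$-zp'^2/2$ & $z\,[U-(L+1)c]/2$\\
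$p^2(1/2-k\cdot q)$ & $U/2+zh$\\
$-EE_r/2$ & $-EK/2$\\
$E^2/2$ & $EU/2$
\end{tabular}
\end{center}
Here
\[
U=\int_r\frac{D_rc_r}{p^2}=\zeta_2+\Li(-z)+\frac{E\ell^2}{2z},\qquad
K=\int_r\int_{r'}\frac{D_rD_{r'}}{p^2p'^2q^2}.
\]
In each of the first four rows a propagator cancels, and two successive one-loop
integrations remain. They follow from (\ref{ang}), (\ref{log}),
$\int_rD_r/p^2=j_0$, and $\int_{r'}1/(p'^2q^2)=L+1-\ln p^2$.

\medskip
The last two rows involve the two-loop master diagram $K$, of the kind studied by
Broadhurst \cite{BR2}. Expanding its three massless propagators in Gegenbauer
polynomials gives
\[
zK=-\int_0^\infty\!\!\int_0^\infty\frac{dy\,dy'}{(1+y)(1+y')}
\ln\left[1-\frac{\min(y,y',z)}{\max(y,y',z)}\right].
\]
Differentiating and doing one integration,
\[
\frac{d(zK)}{dz}=2\int_z^\infty\frac{\ln(E_r/E)}{E_r(y-z)}\,dy
-\frac2z\int_0^z\frac{y\ln(E/E_r)}{E_r(z-y)}\,dy=2DU .
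\]
Hence $K(0)=2\zeta_2$ and $zK\to6\zeta_3$ as $z\to\infty$. By dimensional
analysis, squaring one top propagator turns $K$ into $\frac12d(zK)/dz=DU$, which
gives the last row. The six rows add up to
\[
H_{\rm ex}=(8L+4)h-2Ec^2-4zh^2-2E\frac{d(EK)}{dz}.
\]

The cutoff cancels among the four parts, and
\begin{equation}\label{H1}
H_1=2h-3Ec^2-4zh^2-2E\frac{d(EK)}{dz}.
\end{equation}

The remaining function $F$ is the twice-subtracted heavy-light scalar correlator.
Its spectral density was found by Broadhurst \cite{BR1}. In the pole scheme,
\begin{equation}\label{F}
F=z\int_0^1\frac{(1-w)^2\,[1+4\lambda\psi(w)]}{1+wz}\,dw,
\end{equation}
\begin{align*}
\psi={}&\tfrac94+2\Li(w)+\ln w\ln(1-w)\\
&-\big(\tfrac52-w\big)\ln(1-w)+\big(\tfrac32-w\big)\ln w-\frac{w\ln w}{1-w}.
\end{align*}

\subsection{The $N_cx^2a$ Term.}

The coefficient of $g\lambda$ in the integral (\ref{master}) is
\[
T=\int_0^\infty dz\,\Big[B_1f+D^2F_1-\tfrac12A_1h-\tfrac12DH_1\Big].
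\]
The following integrals over $0<z<\infty$ are elementary:
\begin{gather*}
\int Dh=\int D^2\ell=1,\quad \int Dh\ell=\zeta_2,\quad \int Dhc=\tfrac12,\quad
\int D^2c=\zeta_2-1,\\
\int c^2=2\zeta_2,\quad \int zDh^2=\zeta_2-\tfrac12,\quad
\int Dh^2=\tfrac56-\tfrac13\zeta_2 .
\end{gather*}
The last term of $DH_1$ is a total derivative, with integral
$4\zeta_2-12\zeta_3$. Therefore
\[
\int B_1f=3-9\zeta_2,\qquad \int A_1h=2-8\zeta_2,\qquad
\int DH_1=4-6\zeta_2-12\zeta_3 .
\]
For $F_1$, integrate (\ref{F}) over $z$ first:
\[
\int D^2F_1=4\int_0^1(w-1-\ln w)\,\psi(w)\,dw=\tfrac72-2\zeta_2 .
\]
The six terms of $\psi$ contribute to the $w$ integral, in order,
\[
\tfrac98,\quad 3\zeta_2-\tfrac{19}4,\quad 5-\tfrac32\zeta_2-2\zeta_3,\quad
\tfrac{253}{72}-2\zeta_2,\quad -\tfrac{127}{72},\quad 2\zeta_3-\tfrac94 .
\]
Altogether,
\begin{equation}
T=\tfrac72-4\zeta_2+6\zeta_3\simeq4.133 .
\end{equation}
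Since $g\lambda=\frac12N_cC_F\,xa$, this gives the $xa$ term in (\ref{main}).

\medskip
Besides the cancellation of the regulators, there are four checks.
\begin{enumerate}
\item $\lambda\int B_1=-\pi^2a/3$. This is the known two-loop correction to
$\tau$ \cite{QCD}.
\item $A_1(0)=0$. This is required because current algebra fixes soft $\phi b$
scattering in terms of $G_F$.
\item $H(0)=\frac12[1-\frac23(1+\frac{\pi^2}{3})a]$. The operator that gives this
zero-momentum $Z\phi\phi$ vertex also gives $\Delta\rho$, and the bracket is the
known QCD correction to $\Delta\rho$ \cite{DV}.
\item At the threshold $E\to0$ the top is at rest and the source only shifts its
energy. The discontinuity of $H$ must then be proportional to the derivative of
the spectral density in (\ref{F}). Both (\ref{H1}) and (\ref{F}) give the
relative correction $\lambda(10+8\zeta_2-6\ln|E|)$.
\end{enumerate}

\subsection{The $xa^2$ Term.}

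Buchalla and Buras \cite{BB} used $\tau$ to obtain the flavour-changing $Z$
vertex at two loops. I use their relation in the opposite direction. At three
loops one must check that the axial triangle diagrams do not spoil it.

\medskip
Restore the CKM matrix. The only light field with a Yukawa coupling is
$b'_L=\sum_jV_{tj}d_{jL}$. Integrate out the top. Diagrams with a Yukawa vertex
on the open line exist only for $b'_L$. In the other diagrams, the $Z$ is attached
either to the open line or elsewhere. The first kind gives no correction, by
current conservation. The second kind is the same for every flavour. After the
fields are normalized, the correction to the $Z$ current is therefore
\begin{equation}\label{eft}
-\frac\tau2\sum_{i,j}V_{ti}^*V_{tj}\,\bar d_{iL}\gamma_\mu d_{jL}
+\text{(flavour singlet)}.
\end{equation}

The same $\tau$ thus multiplies $\bar b_L\gamma_\mu s_L$ and determines the
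difference between the $b$ and $d$ couplings. Both are non-singlet quantities, so
$\tau$ is independent of the scale and of the $\gamma_5$ scheme. Diagrams with
the $Z$ on a quark triangle and the $\phi$ on the open line belong to $\tau$, and
must be kept.

\medskip
Hermann, Misiak, and Steinhauser \cite{HMS} calculated the $Z$-penguin
coefficient $C_A^Z$ for $B_s\to\mu^+\mu^-$. Let $\bar m$ be the
$\overline{\rm MS}$ top mass at its own scale. For $\bar m\gg M_W$, their
equations (37), (41), (43), and (44) give
\[
C_A^Z=\frac{\bar m^2}{M_W^2}\left[\frac1{16}
+\frac a4\Big(\frac23-\frac{\pi^2}{12}\Big)
+\frac{a^2}{16}\,(0.1897-0.9871)\right],
\]
where $-0.9871$ is the triangle contribution. At first order in $x$, the ratio of
$C_A^Z$ to $\tau$ is a tree-level factor, which the one-loop term fixes. Hence
\begin{equation}
\tau=-2x\,\frac{\bar m^2}{M^2}\left[1+\frac{8-\pi^2}{3}a-0.7974\,a^2\right]
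+O(x^2).
\end{equation}

The relation $M/\bar m=1+\frac43a+8.2366\,a^2$ \cite{GBGS} gives
$\bar m^2/M^2=1-\frac83a-11.140\,a^2$. The coefficient of $a$ becomes $-\pi^2/3$,
as it should. The coefficient of $a^2$ becomes $-11.140+1.662-0.797=-10.275$.
This completes the derivation of (\ref{main}).

\subsection{Size of the Correction.}

Take the reference values $M=173.2$ GeV and $\alpha_s(M_Z)=0.1184$ of \cite{DUB},
with $s_w^2=0.2315$. Then $x=3.134\times10^{-3}$ and $a=0.03436$. The three-loop
terms of (\ref{main}) are, in order,
\[
\delta\tau=(7.60-0.56+0.06)\times10^{-5}=7.1\times10^{-5}.
\]
Since $\partial R_b/\partial\tau\simeq0.39$, they raise $R_b$ by about
$2.8\times10^{-5}$. The $N_cx^2a$ term alone contributes $-2.2\times10^{-6}$,
about five times the projected experimental error \cite{GRE}.

\medskip
These shifts assume that the two-loop term is evaluated with $\alpha_s(M)$. A
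prediction that uses $\alpha_s(M_Z)$ there already contains $6.9\times10^{-5}$ of
$\delta\tau$. The $a^2$ term resolves this scale ambiguity.

\section{$R_c$ at Three Loops.}

The ratio $R_c$ depends on $\tau$ through the hadronic width, with
$\partial R_c/\partial\tau\simeq-0.085$. The shift $\delta\tau$ lowers it by
$0.6\times10^{-5}$.

\medskip
Both $R_b$ and $R_c$ also depend on the singlet term in (\ref{eft}), whose
$O(xa^2)$ part I have not calculated. That part cancels in one combination. For
massless light quarks $\Gamma_u=\Gamma_c$ and $\Gamma_d=\Gamma_s$, so
\begin{equation}\label{sum}
3R_b+2R_c-1=\frac{2(\Gamma_b-\Gamma_d)}{\Gamma_{\rm had}} .
\end{equation}

Through order $a^2$ the singlet term is purely axial, since a vector singlet
needs three gluons. Call it $C=O(a^2)$. The five-flavour couplings are
\[
g_V^q=2T_3^q-4Q_qs_w^2-\tau\delta_{qb},\qquad g_A^q=2T_3^q+C-\tau\delta_{qb}.
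\]
As usual, share each singlet interference equally between its two flavours. Then
\[
\Gamma_q=\Gamma_0\Big\{\mathcal R\big[(g_V^q)^2+(g_A^q)^2\big]
+\mathcal S\,g_A^q\sum_{q'}g_A^{q'}\Big\},\qquad
\Gamma_0=\frac{\rho\,G_FM_Z^3}{8\sqrt2\pi},
\]
where $\mathcal R=1+\alpha_s(M_Z)/\pi+\dots$ is the non-singlet QCD factor and
$\mathcal S=O(a^2)$.

\medskip
Kniehl and K\"uhn \cite{KK} calculated the singlet correction at $x=0$. In this
notation, their heavy-top result is
\[
\mathcal S-2C=Ia^2,\qquad I=-\frac{37}{12}+\ln\frac{M_Z^2}{M^2}.
\]
The singlet terms in $\Gamma_b-\Gamma_d$ are $\Gamma_0\,\tau(\mathcal S-2C)$.
Since $\tau=O(x)$, only their value at $x=0$ is needed, and
\begin{equation}\label{diff}
\Gamma_b-\Gamma_d=\Gamma_0\Big\{\mathcal R
\Big[\Big(4-\frac83s_w^2\Big)\tau+2\tau^2\Big]+\tau Ia^2
+O(xa^3,\,x^2a^2)\Big\}.
\end{equation}

Multiplying the usual axial radiator by $(1+\tau)^2$ would give $2\tau Ia^2$ in
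place of $\tau Ia^2$. Relative to that prescription with the two-loop $\tau$,
\[
\delta(\Gamma_b-\Gamma_d)\simeq0.052\ \text{MeV},\qquad
\delta(3R_b+2R_c)\simeq6\times10^{-5}.
\]

These numbers are not yet a prediction at FCC-ee accuracy. The terms suppressed
by $1/N_c$ need not be numerically small, and terms suppressed by $M_W^2/M^2$ are
missing. At lower orders the latter change the axial coupling only moderately.
Table 6 of \cite{DUB} corresponds to $\tau=-6.7\times10^{-3}$ at $O(\alpha)$ and
$+8.2\times10^{-4}$ for the non-factorizable $O(\alpha\alpha_s)$ part, against
$-6.3\times10^{-3}$ and $+7.1\times10^{-4}$ from (\ref{main}). This comparison is
only a guide to the accuracy at three loops.

\medskip
Within the heavy-top limit, equations (\ref{main}), (\ref{sum}), and (\ref{diff})
determine the three-loop vertex correction to $3R_b+2R_c$ completely at order
$xa^2$, and at leading order in $N_c$ at orders $x^2a$ and $x^3$.

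\end{document}
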